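# The two-point function of the superintegrable chiral Potts chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the spin-spin correlation function of the infinite superintegrable $N$-state chiral Potts chain in its ordered state, for every $N$, every coupling $0<\lambda<1$, every distance and every time. The result is a convergent series of explicit contour integrals whose first term is the square of the order parameter. For $N\ge3$ we deduce the exact long-distance asymptotics. The connected correlation decays as $R^{-1}e^{-R/\xi}$ and does not oscillate at leading order.

## 1. Introduction and results

### 1.1 The problem

Let $N\ge2$ and $\omega=e^{2\pi i/N}$. On each site of a ring of $L$ sites let $Z|a\rangle=\omega^a|a\rangle$ and $X|a\rangle=|a+1\rangle$, for $a\in\mathbb Z_N$. Define $n_j,\hat n_j$, with spectrum $\{0,\dots,N-1\}$, by $Z_jZ_{j+1}^{-1}=\omega^{n_j}$ and $X_j=\omega^{\hat n_j}$. Put $H_0=\sum n_j$ and $H_1=\sum\hat n_j$. The von Gehlen–Rittenberg Hamiltonian [12] is
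$$H=H_0+\lambda H_1=\text{const}-\sum_j\sum_{a=1}^{N-1}\frac{Z_j^aZ_{j+1}^{-a}+\lambda X_j^a}{1-\omega^{-a}} .$$

Let $\Omega$ be the normalized sum of the $N$ constant configurations. It spans the kernel of $H_0$ in the sector $\prod X_j=1$. Let $\Psi_L(\lambda)$ be the analytic branch of normalized eigenvectors of $H$ in this sector with $\Psi_L(0)=\Omega$. This is the state used to compute the order parameter. It is the ground state in the commensurate ordered phase, which for $N=3$ extends to $\lambda\approx0.901$ [2].

For $0<\lambda<1$, $1\le r\le N-1$, $R\ge0$ and $t\in\mathbb R$, we study
$$C(R,t)=\lim_{L\to\infty}\langle\Psi_L,\ e^{itH}Z_0^re^{-itH}\,Z_R^{-r}\,\Psi_L\rangle. \tag{1}$$

### 1.2 Previous results

For $N=2$, the Ising chain, exact expansions of such correlations are classical [18]. For $N\ge3$ the following was known.

* The squared order parameter is $\mathcal M^2=(1-\lambda^2)^{r(N-r)/N^2}$. This was conjectured in [1] and derived by Baxter [6], Iorgov et al. [15], and Au-Yang and Perk [4].
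* Iorgov et al. [15] found spin matrix elements between arbitrary Onsager sectors, up to one constant for each pair of sectors. The constants were determined only for the ground sectors.
* Grosjean, Maillet and Niccoli [13] expressed finite-volume form factors through solutions of Bethe-type equations.
* Baxter [5] obtained correlation lengths from transfer matrix spectra.
* For $N=3$, the correlation was computed for $L\le5$ [9] and to order $\lambda^8$ [14]. A finite-volume symmetry was proved recently [19].

Au-Yang and Perk [4, §4] pose the evaluation of the pair correlation as the next problem. To my knowledge, no formula for (1) was known for any $N\ge3$, even at $t=0$.

### 1.3 The new results

All roots are principal unless stated otherwise, and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Put
$$\sigma(\zeta)=\frac{(1-\lambda\zeta)(1-\lambda/\zeta)}{(1+\lambda)^2},\qquad \beta=-\frac{\lambda}{(1+\lambda)^2},\qquad q=\Big(\frac{1-\lambda}{1+\lambda}\Big)^{2/N}.$$
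The map $\sigma(\zeta)$ sends $|\zeta|<1$ conformally onto the complement of $I=[q^N,1]$. Let $\Gamma$ be a positively oriented Jordan curve around $I$ in $\mathbb C\setminus(-\infty,0]$.

Take $l\ge0$ and $d\in\{1,\dots,N-1\}^l$ with $\sum d_k=N\nu$, where $\nu$ is an integer. For $z_1,\dots,z_l\in\Gamma$, put $s_k=z_k^{1/N}$, $s_k'=\omega^{d_k}s_k$, and
$$G(s)=\prod_k\prod_{0<j<d_k}(s-\omega^js_k),\qquad \check G(s)=\prod_k\prod_{d_k<j<N}(s-\omega^js_k).$$
Let $G_n$ be the coefficient of $s^{\deg G-n}$ in $G$, and define $\check G_n$ likewise. Define the $l\times l$ determinants
$$\mathcal N_{\rho,\rho'}=\det\begin{pmatrix}(G_{Ni-j-\rho})_{1\le i\le\nu,\ 1\le j\le l}\\[2pt] (\check G_{Ni-j-\rho'})_{1\le i\le l-\nu,\ 1\le j\le l}\end{pmatrix}.$$
With $s=\sigma^{1/N}$, let
$$\theta(\sigma)=s^r\frac{G(s)}{\check G(s)},\qquad f(\sigma)=\theta(\sigma)\prod_k(\sigma-z_k),\qquad \log f(\sigma(\zeta))=\sum_{n\in\mathbb Z}g_n\zeta^n\quad(|\zeta|=1).$$
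Finally put
$$\mathcal U_d=\frac{(-1)^{l(l+1)/2}}{l!}\,\mathcal N_{N-r,0}\,\mathcal N_{0,r}\,\Delta(s)\Delta(s')\prod_{k=1}^l\frac{\theta(z_k)}{s_k^{2N-2}}\Big(\frac{1-s_k}{1-s_k'}\Big)^R, \tag{2}$$
$$\mathcal E=r\lambda+N(1+\lambda)\Big(\nu-\sum_{n\ge1}(-1)^nng_n\Big).$$

**Theorem 1.** *The limit (1) exists and equals $\sum_{\nu\ge0}C_\nu(R,t)$, where*
$$C_\nu=\frac{\beta^{2\nu^2}}{(1+\lambda)^{2\nu}}\sum_{d:\ \sum d_k=N\nu}\ \oint_\Gamma\prod_k\frac{dz_k}{2\pi i}\ \mathcal U_d\,\exp\Big(-2\nu g_0+\sum_{n\ge1}(ng_n^2+\lambda^ng_n)-it\mathcal E\Big). \tag{3}$$
*The sum over $d$ is finite and includes all lengths $l$. Moreover $|C_\nu(R,t)|\le C_\nu(0,0)=O(e^{-K\nu})$ for every $K$, so the series converges uniformly in $R$ and $t$.*

For $\nu=0$ only $l=0$ occurs. Then $g_n=-r\lambda^n/(Nn)$ for $n\ge1$ and $\mathcal E=0$, so $C_0=\mathcal M^2$.

**Theorem 2.** *Let $N\ge3$. As $R\to\infty$,*
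$$C(R,0)=\mathcal M^2\Big[1+\frac{A+o(1)}{R}\,\varrho^{2R}\Big],\qquad \varrho=\frac{1-q}{|1-\omega q|}, \tag{4}$$
*with the nonzero amplitude*
$$A=-\frac{\omega^{-r}}{2\pi}\,\frac{(1-q)^2|1-\omega q|}{q(1+q)}\,\frac{\cos^2\frac\pi N\,\sin^2\frac{\pi r}N}{\sin^3\frac\pi N}\,\exp\sum_{n\ge1}\Big(n\phi_n^2+\big(1-\tfrac{2r}N\big)\lambda^n\phi_n\Big).$$
*Here $\phi_n$ are the Fourier coefficients on $|\zeta|=1$ of $\log\frac{s-\omega q}{s-\omega^{-1}q}$, with $s=\sigma(\zeta)^{1/N}$.*

The prefactor $R^{-1}$ differs from the Ising prefactor $R^{-2}$. The correlation length $-1/(2\log\varrho)$ diverges with Baxter's exponent $2/N$ [5]. Han and Honecker [14] asked whether the correlation oscillates with a nonzero wave vector. By (4), its leading term does not.

We do not treat $\lambda\ge1$ or rapidities outside the superintegrable case.

### 1.4 Method

We replace $\Psi_L$ by a finite product of exponentials of $H_0$ and $H_1$ acting on $\Omega$, and transfer in the spatial direction. As Baxter found [5], the resulting transfer matrix is the inverse of an open $\tau_2$ matrix with free parafermion spectrum (see also [10]). We compute its bulk spin matrix elements by Sklyanin's separation of variables (compare [11,13]), cutting the open chain at the inserted spin. They turn out to be Hankel determinants. Convergence of the series follows by identifying $C_\nu$ with a matrix element of an orthogonal projection.

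Three published results are used without proof. They are stated below as (Q1), (Q2) and (Q3).

## 2. Words and the crossed transfer matrix

A *word* is an operator $W=\prod_{i=1}^My_i^{H_1}x_i^{H_0}$, ordered from left to right, with $x_i,y_i\in\mathbb C^*$. Its *symbol* $\hat W(\sigma)$ is obtained by replacing $H_j$ with $NP_j$, where
$$P_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad P_1=\frac1{\sigma-1}\begin{pmatrix}-1&1\\-\sigma&\sigma\end{pmatrix}$$
are idempotents.

Cut the word after $m$ letters as $W=W'W''$. We always take $m$ and $m'=M-m$ even and positive, which can be arranged by inserting trivial letters. Define polynomials in $\sigma$ by
$$(\sigma-1)^me_1^T\hat W'=(\mathsf a,\mathsf b),\qquad(\sigma-1)^{m'}\hat W''e_1=(\mathsf a',-\sigma\mathsf b')^T,\qquad\mathcal A=\mathsf a\mathsf a'-\sigma\mathsf b\mathsf b'.$$
Then $\mathsf a,\mathsf a',\mathcal A$ are monic of degrees $m,m',M$, while $\deg\mathsf b<m$ and $\deg\mathsf b'<m'$. The polynomial $\mathcal A$ does not depend on the cut. Its zeros are $\sigma_1,\dots,\sigma_M$ and its derivative is $\dot{\mathcal A}$.

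We use two cuts $m\le\tilde m$, so that $W=W_1W_0W_2$. Tildes refer to the second cut. The quantity to be computed is
$$\Xi_L=\frac{\langle\Omega,\ W_1Z_0^rW_0Z_R^{-r}W_2\,\Omega\rangle}{\langle\Omega,W\Omega\rangle}. \tag{5}$$

Call the word *generic* if $\mathcal A(1)\ne0$ and, for both cuts, the polynomials $\sigma\mathsf a\mathsf b'\mathcal A$ and $\sigma\mathsf a'\mathsf b\mathcal A$ each have $2M$ distinct zeros.

Generic words are dense. As all $x_i\to0$, the polynomials $\mathsf a,\mathsf a',\mathsf b/x_m^N,\mathsf b'$ become multiples of $\prod(\sigma-y_i^N)$, taken over $i\le m$, $i>m$, $i<m$ and $i>m+1$ respectively. So $\sigma\mathsf a\mathsf b'$, $\sigma\mathsf a'\mathsf b$ and $\mathcal A$ generically have $M$ distinct zeros. Also
$$\mathcal A(1)=\prod_{i\le M}(1-y_i^N)\prod_{i<M}(1-x_i^N).$$
If this is nonzero, then $(\mathsf a,\mathsf b)$ and $(\mathsf a',\sigma\mathsf b')$ are coprime pairs, because symbols are invertible for $\sigma\neq1$. The formula for $\mathcal A$ then shows that it is coprime to $\sigma\mathsf a\mathsf b'$ and $\sigma\mathsf a'\mathsf b$.

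**The transfer matrix.** Write (5) as a sum over spins on a cylinder with rows $0,\dots,M$. By symmetry we may fix the spins of row $0$ to be $0$. In a given column, let $\epsilon_i\in\mathbb Z_N$ be the spin in row $i$ minus the spin in row $i-1$. Let $h_i=y_i\omega^{\epsilon_i}$, and let $U_i$ lower $\epsilon_i$ by one, so that $U_ih_i=\omega h_iU_i$.

A vertical edge has weight $(1-y_i^N)/(N(1-h_i))$, and a horizontal edge has weight $x_i^{n_j}$. The column transfer matrix on $(\mathbb C^N)^{\otimes M}$ is therefore
$$\mathbb T=\prod_{i\le M}\frac{1-y_i^N}{N(1-h_i)}\ \prod_{i<M}\frac{1-x_i^N}{1-x_iU_i^{-1}U_{i+1}},$$
which is polynomial in the parameters. With $\mathsf Z_m=\omega^{\epsilon_1+\dots+\epsilon_m}$,
$$\Xi_L=\operatorname{tr}\big(\mathsf Z_m^r\mathbb T^R\mathsf Z_{\tilde m}^{-r}\mathbb T^{L-R}\big)\big/\operatorname{tr}\mathbb T^L .$$

Introduce the Bazhanov–Stroganov matrices [7]
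$$L_i(s)=\begin{pmatrix}s-h_i&-x_iU_i^{-1}(1-h_i)\\ sU_i(1-h_i)&x_i(sh_i-1)\end{pmatrix}.$$
Put $e_{ab}=e_a\otimes e_b$, $\mathsf e=e_{12}-\omega e_{21}$ and $\mathsf R=(w-\omega s)+(s-w)\,\mathsf e\,(e_{12}-e_{21})^T$. Direct multiplication gives
$$\mathsf R\,L_i(s)\otimes L_i(w)=L_i(w)\otimes L_i(s)\,\mathsf R,$$
$$L_i(\omega s)\otimes L_i(s)\,\mathsf e=x_ih_i(1-s)(1-\omega s)\,\mathsf e. \tag{6}$$
Both relations pass to products. In any product $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ of consecutive $L_i$, each entry forms a commuting family, and
$$(s-w)A(s)B(w)=(s-\omega w)B(w)A(s)+(\omega-1)sB(s)A(w), \tag{7}$$
$$(s-w)C(s)A(w)=(\omega s-w)A(w)C(s)+(1-\omega)sA(s)C(w). \tag{8}$$

**(Q1)** (Tarasov [17]; see also [11].) *Replace each entry $O(s)$ of such a product by $\prod_{j=0}^{N-1}O(\omega^js)$. The result is a matrix of scalars, equal to the product of the matrices obtained in this way from the factors.*

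For $L_i$ this matrix is $(-1)^{N-1}(\sigma-1)$ times the symbol of the $i$-th letter, where $\sigma=s^N$.

Let $(\tau(s),B(s))$ be the first row of $L_1\cdots L_M$. Then $\tau$ is monic, and $\prod_j\tau(\omega^js)=\mathcal A(s^N)$. Since $L_i(1)=\binom1{U_i}(1,-x_iU_i^{-1})(1-h_i)$, we obtain
$$\mathbb T=N^{-M}\mathcal A(1)\,\tau(1)^{-1}=N^{-M}\prod_{j=1}^{N-1}\tau(\omega^j). \tag{9}$$

## 3. Spin matrix elements in the crossed channel

In this section the word is generic, and $s_k$ denotes any $N$-th root of $\sigma_k$.

We use the following fact. Let $p(s)$ be monic with commuting matrix coefficients, and suppose that $\prod_jp(\omega^js)$ is a square-free scalar polynomial. Then the coefficients are simultaneously diagonalizable. Indeed, by uniqueness in Hensel's lemma, a factorization into coprime monic factors has no nontrivial nilpotent deformation.

**Lemma 3.** *The eigenvalues of $\tau(s)$ are the $N^M$ polynomials $\Lambda(s)=\prod_k(s-s_k)$, and each is simple. The operator $B(s_k)$ maps an eigenvector to an eigenvector with $s_k$ replaced by $\omega s_k$.*

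*Proof.* The fact above gives diagonalizability and the form of the eigenvalues. Relation (7) gives the shift. By (Q1), $B(s_k)$ is invertible, since the first row of $\hat W(\sigma_k)$ is nonzero and its first entry vanishes. Hence all $N^M$ choices occur with equal multiplicity, which must be one. ∎

Let $\Pi_\Lambda$ be the spectral projection for $\Lambda$.

Fix a cut. Let $(a,b)$ be the first row of $L_1\cdots L_m$, and let $A',B',C',D'$ be the entries of $L_{m+1}\cdots L_M$. Thus $\tau=aA'+bC'$ and $B=aB'+bD'$. Let $c$ be the leading coefficient of $C'$. By (Q1), $c^N$ is a nonzero scalar and $-\sigma\mathsf b'=c^N\mathsf c$ with $\mathsf c$ monic.

Since $C'(0)=0$, we can apply the fact above to $a(s)$ and $c^{-1}C'(s)/s$. The commuting operators $a(s)$, $c^{-1}C'(s)$ and $\tau(0)=\prod h_i$ are therefore diagonalizable. Write the eigenvalues of the first two as $\prod_{i=1}^m(s-u_i)$ and $\prod_{j=1}^{m'}(s-v_j)$. The $u_i^N$ are the zeros of $\mathsf a$, the $v_j^N$ are the zeros of $\mathsf c$, and one $v_j$ is $0$. Put $w=(u,v)$. Evaluating $a(0)$ gives
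$$\mathsf Z_m=\prod_{i\le m}u_i/y_i .$$

**Lemma 4.** *For any function $O(w)$,*
$$\operatorname{tr}(\Pi_\Lambda O)=\mathbb E_\Lambda[O]:=\sum_w\frac{\Delta(w)\,O(w)}{\prod_i\Lambda(w_i)}\Big/\sum_w\frac{\Delta(w)}{\prod_i\Lambda(w_i)}, \tag{10}$$
*where each $w_i$ runs over the $N$-th roots of its fixed $N$-th power.*

*Proof.* On a joint eigenspace, $\tau(u_i)=b(u_i)C'(u_i)$ and $\tau(v_j)=a(v_j)A'(v_j)$. By (7) and (8), these operators change only one label, namely $u_i\to\omega u_i$ or $v_j\to v_j/\omega$. They are invertible because $\mathcal A(w_i^N)\neq0$. The operator $c$ changes only the eigenvalue of $\tau(0)$, by a factor $\omega^{-1}$. So all $N^M$ labels occur, each once. We restrict to the sector $\tau(0)=\Lambda(0)$, with basis $|w\rangle$.

Lagrange interpolation gives
$$\tau(s)|w\rangle=\prod_j(s-w_j)|w\rangle+\sum_i\prod_{j\ne i}\frac{s-w_j}{w_i-w_j}\,\tau(w_i)|w\rangle .$$
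Take $w_i\neq0$ and write $\tau(w_i)|w\rangle=\kappa|w'\rangle$. The interpolation formula shows that $\langle w'|\tau(w_i')=\kappa\frac{\Delta(w')}{\Delta(w)}\langle w|$. Therefore
$$\Lambda(w_i')\langle w'|\Pi_\Lambda|w'\rangle=\frac{\Delta(w')}{\Delta(w)}\Lambda(w_i)\langle w|\Pi_\Lambda|w\rangle .$$
Together with $\operatorname{tr}\Pi_\Lambda=1$, this proves (10). ∎

Let $\Lambda'$ be obtained from $\Lambda$ by replacing $s_k$ with $s_k'=\omega^{d_k}s_k$ for $k$ in a set $S$ of size $l$, where $0<d_k<N$. Since $\mathsf Z_m$ commutes with $\tau(0)$, it connects $\Lambda$ and $\Lambda'$ only if $\sum d_k=N\nu$. Assume this. Define $G,\check G,\theta,f$ as in §1.3, with the $z$'s equal to $\sigma_S=(\sigma_k)_{k\in S}$. Put
$$F(s)=\prod_{k\in S}\prod_{0\le j<d_k}(s-\omega^js_k),\qquad F^+(s)=F(s/\omega).$$
Then $f=s^rFF^+$.

**Lemma 5.** *Let $\Phi$ be an eigenvector for $\Lambda$, and let $\Phi'=\prod_{F(s)=0}B(s)\,\Phi$, an eigenvector for $\Lambda'$. For either cut, $\Phi'=\mathcal R\Phi$, where*
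$$\mathcal R=(-c^N)^{-\nu}f(1)^{m'}\prod_{i>m}(x_iy_i)^{N\nu}\ \frac{\prod_iF(u_i)}{\prod_jF^+(v_j)}. \tag{11}$$

*Proof.* Put $\delta(s)=\prod_{i>m}x_ih_i(1-s)(1-\omega s)$. By (6),
$$C'(\omega s)B(s)-\omega D'(\omega s)\tau(s)=-\omega\,\delta(s)a(s).$$
So $B(s)$ acts as $-\omega C'(\omega s)^{-1}\delta(s)a(s)$ on a vector killed by $\tau(s)$. Apply this successively at $s=s_k,\omega s_k,\dots$ for each $k\in S$. The operator $-\omega c^{-1}\prod_{i>m}h_i$ commutes with all functions of $w$, and its $N$-th power is $-c^{-N}\prod_{i>m}y_i^N$. Collecting the factors gives (11). ∎

The vector $\Phi'$ does not depend on the cut. This is what allows the two spins to lie in different rows.

For a function $\mu$ on $\{1,\dots,M\}$, define the Hankel determinants
$$D_n[\mu]=\det\Big(\sum_k\mu_k\sigma_k^{i+j}\Big)_{0\le i,j<n}=\sum_{|T|=n}\Delta(\sigma_T)^2\prod_{k\in T}\mu_k,$$
with $D_n=0$ for $n<0$. Functions of $s$ or $\sigma$ inside $D_n$ are evaluated at $s_k$ or $\sigma_k$. Put $\varpi(s_S)=\prod_{k\in S}s_k^{N-1}\cdot\Delta(\sigma_S)/\Delta(s_S)$.

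**Lemma 6.** *Let $\mu=\mathsf c/(\mathsf a\dot{\mathcal A})$ and $0\le\rho,\rho'<N$, with exponent zero on the group of variables that contains $0$. Then*
$$\mathbb E_\Lambda\Big[\prod_i\frac{F(u_i)}{u_i^{\rho}}\prod_j\frac{v_j^{-\rho'}}{F^+(v_j)}\Big]=(-1)^{\nu(\nu+1)/2}\frac{\mathcal N_{\rho,\rho'}}{\varpi(s_S)}\,\frac{D_{m-\nu}[s^{\rho'-\rho}FF^+\mu]}{D_m[\mu]}\prod_{k\notin S}\frac{s_k^{-\rho'}}{F^+(s_k)}. \tag{12}$$
*The identity remains true after exchanging $(u,\mathsf a,m)$ with $(v,\mathsf c,m')$. It also remains true after replacing $(\Lambda,s_S,F,F^+)$ by $(\Lambda',s_S',F^+,F)$.*

*Proof.* We use the Cauchy–Vandermonde identity for a square matrix with $n$ Cauchy columns:
$$\det\Big(x_i^{a-1},\dots,x_i,1,\frac1{x_i-y_1},\dots,\frac1{x_i-y_n}\Big)=(-1)^{\binom n2}\frac{\Delta(x)\Delta(y)}{\prod_{i,k}(x_i-y_k)}. \tag{13}$$

Let $\Lambda_0=\prod_{k\notin S}(s-s_k)$ and $\mathcal A_S=\prod_{k\in S}(\sigma-\sigma_k)$. Then
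$$\frac F\Lambda=\frac{F^+}{\Lambda'}=\frac G{\Lambda_0},\qquad\frac1{F^+\Lambda}=\frac1{F\Lambda'}=\frac{\check G}{\Lambda_0\,\mathcal A_S(s^N)}.$$
In the numerator of (10), write $\Delta(w)/\prod\Lambda_0(w_i)$ as the determinant (13) with $a=l$, and carry out the sum row by row.

Let $[\,\cdot\,]$ denote the average over the roots of $w^N=p$. Since $\deg G=N\nu-l$, the entries of a $u$-row are
$$[w^{l-j-\rho}G]=\sum_{i=1}^\nu G_{Ni-j-\rho}\,p^{\nu-i},\qquad\Big[\frac{w^{-\rho}G(w)}{w-s_k}\Big]=\frac{s_k^{N-1-\rho}G(s_k)}{p-\sigma_k}+(\text{a polynomial of degree}<\nu).$$
The $v$-rows have the same form with $(\check G,\rho',l-\nu)$ in place of $(G,\rho,\nu)$. They also contribute the factor $1/\prod_{k\in S}\mathsf c(\sigma_k)$.

The determinant is therefore $\mathcal N_{\rho,\rho'}$ times a simpler one. In the simpler one the polynomial remainders are absent. Its first $l$ columns are $p^{\nu-1},\dots,1$, supported on the $u$-rows, followed by $p^{l-\nu-1},\dots,1$, supported on the $v$-rows.

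Take the Laplace expansion along the $u$-rows, and apply (13) to both minors. The terms correspond to partitions $S^c=T\sqcup T'$ with $|T|=m-\nu$. The Laplace sign $(-1)^{\nu(l-\nu)}$ cancels the three signs from (13), whose product is $(-1)^{|T||T'|}$. Up to a factor depending only on the word and the cut, the numerator of (10) becomes
$$\mathcal N_{\rho,\rho'}\,\varpi(s_{S^c})\sum_T\frac{\prod_T(s^{-\rho}G\,\mathsf c/\mathsf a)\ \prod_{T'}(s^{-\rho'}\check G)}{\prod_{k\in T,\,k'\in T'}(\sigma_k-\sigma_{k'})}.$$

Now use $FF^+=\mathcal A_SG/\check G$ and
$$\prod_T\dot{\mathcal A}=(-1)^{\binom{|T|}2}\Delta(\sigma_T)^2\prod_T\mathcal A_S\prod_{k\in T,\,k'\in T'}(\sigma_k-\sigma_{k'}).$$
The sum over $T$ equals $(-1)^{\binom{m-\nu}2}D_{m-\nu}[s^{\rho'-\rho}FF^+\mu]\prod_{S^c}s^{-\rho'}\check G$.

The denominator of (10) is the case $S=\emptyset$, $\rho=\rho'=0$. Dividing, and using
$$\varpi(s_1,\dots,s_M)=\varpi(s_S)\,\varpi(s_{S^c})\prod_{S^c}\check GF^+,$$
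gives (12). The same calculation applies with the two groups exchanged. For $\Lambda'$ the numerator is unchanged, and the last display holds with $s'_S$ and $F$ in place of $s_S$ and $F^+$. ∎

## 4. A contour formula for words

Let $\Gamma_1,\Gamma_2,\Gamma$ be nested curves around $I$ in $\mathbb C\setminus(-\infty,0]$, listed from the inside out. Let $f$ be holomorphic and nonzero on and inside $\Gamma_2$. For continuous $\psi$ on $\Gamma_1$ and $\psi'$ on $\Gamma_2$, put
$$\mathcal K_\eta(p,p')=\oint_{\Gamma_2}\frac{f(\sigma)\psi'(\sigma)\,d\sigma}{2\pi i\,(\sigma-p)(\sigma-p')}+\eta\sum_{j=0}^{\nu-1}(pp')^j,$$
$$\mathcal F_\nu[f;\psi,\psi']=[\eta^\nu]\sum_{n\ge0}\frac1{n!}\oint_{\Gamma_1}\det\big(\mathcal K_\eta(p_a,p_b)\big)_{a,b=1}^n\prod_{a}\frac{\psi(p_a)\,dp_a}{2\pi i\,f(p_a)},$$
where $[\eta^\nu]$ extracts a coefficient. By Hadamard's inequality, $\mathcal F_\nu$ is continuous under uniform convergence of $f^{\pm1}$, $\psi$ and $\psi'$. For constants $\kappa\ne0$ and $\kappa'$,
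$$\mathcal F_\nu[f;\kappa\psi+\kappa',\psi'/\kappa]=\kappa^\nu\mathcal F_\nu[f;\psi,\psi']. \tag{14}$$

**Lemma 7.** *Let $\mathcal A=\mathsf a\mathsf a'-\mathsf d\mathsf d'$ be any polynomial identity with $\mathsf a$ monic of degree $m$ and $\deg\mathsf a\mathsf d'<\deg\mathcal A$. Suppose that the zeros of $\mathsf a\mathcal A$ are simple and lie inside $\Gamma_1$. Then, for $\mu=\mathsf d'/(\mathsf a\dot{\mathcal A})$,*
$$\frac{D_{m-\nu}[f\mu]}{D_m[\mu]}=\mathcal F_\nu\Big[f;\frac{\mathsf d}{\mathsf a},\frac{\mathsf a\mathsf d'}{\mathcal A}\Big]\prod_{\mathsf a(p)=0}f(p).$$
*For $\nu=0$ and $f=\sigma$, the factor $\mathcal F_0$ equals $1$.*

*Proof.* Consider the bilinear form $(P,P')\mapsto\sum_k(PP'f\mu)(\sigma_k)$ on polynomials of degree less than $m$. Add to it $\eta\sum_{j<\nu}\ell_j\otimes\ell_j$, where $\ell_j(P)=\oint P\sigma^j\,d\sigma/(2\pi i\,\mathsf a)$. The $\ell_j$ are unitriangular combinations of the top $\nu$ coefficients of $P$. So in the monomial basis, the coefficient of $\eta^\nu$ in the determinant is $D_{m-\nu}[f\mu]$.

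Let $p_i$ be the zeros of $\mathsf a$, and pass to the basis $\mathsf a/(\sigma-p_i)$. By the residue theorem the matrix becomes
$$\delta_{ij}\,\frac{f(p_i)}{\operatorname{Res}_{p_i}(\mathsf d/\mathsf a)}+\mathcal K_\eta(p_i,p_j).$$
For $f=1$ and for $f=\sigma$ we have $\mathcal K_0=0$, by expanding $\Gamma_2$ to infinity. Divide by the determinant for $f=1$, $\eta=0$, and expand in principal minors. ∎

**Proposition 8.** *Take any word for which the zeros of $\mathcal A$, $\mathsf a$ and $\tilde{\mathsf a}'$ lie inside $\Gamma_1$. Then, with $f$ as in §1.3,*
$$\lim_{L\to\infty}\Xi_L=\sum_\nu\sum_d\oint_\Gamma\prod_k\frac{dz_k}{2\pi i}\ \mathcal U_d\ \mathcal F_\nu\Big[f;\frac{\sigma\mathsf b}{\mathsf a},\frac{\mathsf a\mathsf b'}{\mathcal A}\Big]\mathcal F_\nu\Big[f;\frac{\sigma\tilde{\mathsf b}'}{\tilde{\mathsf a}'},\frac{\tilde{\mathsf a}'\tilde{\mathsf b}}{\mathcal A}\Big]\,\chi_\nu\exp\oint_{\Gamma_2}\frac{\log f\ d\log\mathcal J}{2\pi i}, \tag{15}$$
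*where*
$$\chi_\nu=\prod_{m<i\le\tilde m}(x_iy_i)^{N\nu}y_i^r,\qquad \mathcal J=\frac{\mathsf a\,\tilde{\mathsf a}'\,(\sigma-1)^{\tilde m-m}}{\mathcal A}.$$
*The terms with $l>M$ vanish.*

*Proof.* By (9), Lemma 3 and continuity, the eigenvalues of $\mathbb T$ are $N^{-M}\prod_{j=1}^{N-1}\Lambda(\omega^j)$. For a principal root, $|1-s_k|<|1-\omega^js_k|$ when $0<j<N$. Hence the choice $\Lambda$ with all roots principal gives a simple, strictly dominant eigenvalue. So the limit exists and is continuous in the word. The right side of (15) is also continuous, and we may assume that the word is generic. Then
$$\lim\Xi_L=\sum_{\Lambda'}\operatorname{tr}\big(\Pi_\Lambda\mathsf Z_m^r\Pi_{\Lambda'}\mathsf Z_{\tilde m}^{-r}\big)\prod_{k\in S}\Big(\frac{1-s_k}{1-s_k'}\Big)^R .$$

By Lemmas 4 and 5, the trace equals $\mathbb E_\Lambda[\mathsf Z_m^{r-N}\mathcal R]\cdot\tilde{\mathbb E}_{\Lambda'}[\mathsf Z_{\tilde m}^{-r}\tilde{\mathcal R}^{-1}]$. Evaluate the first factor by (12) with $(\rho,\rho')=(N-r,0)$. Evaluate the second by (12) with both substitutions of Lemma 6 and $(\rho,\rho')=(0,r)$.

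Put $\mu_1=\mathsf b'/(\mathsf a\dot{\mathcal A})$ and $\mu_2=\tilde{\mathsf b}/(\tilde{\mathsf a}'\dot{\mathcal A})$. At the zeros of $\mathcal A$, the two weights in (12) are $-c^{-N}\sigma\mu_1$ and $-\tilde c^N\mu_2$. Their constants cancel the powers of $-c^N$ and $-\tilde c^N$ in (11). Lemma 7 gives $D_m[\sigma\mu_1]=D_m[\mu_1]\prod_{i\le m}y_i^N$. Thus the trace is
$$\frac{\mathcal N_{N-r,0}\,\mathcal N_{0,r}}{\varpi(s_S)\varpi(s_S')}\cdot\frac{\mathcal D}{\prod_{k\notin S}f(\sigma_k)},\qquad\mathcal D=\chi_\nu f(1)^{\tilde m-m}\,\frac{D_{m-\nu}[f\mu_1]}{D_m[\mu_1]}\,\frac{D_{\tilde m'-\nu}[f\mu_2]}{D_{\tilde m'}[\mu_2]}.$$

Since $M$ is even,
$$\frac1{\prod_{k\notin S}f(\sigma_k)}=\frac{(-1)^{l(l+1)/2}\Delta(\sigma_S)^2}{\prod_{k=1}^M\theta(\sigma_k)}\prod_{k\in S}\frac{\theta(\sigma_k)}{\dot{\mathcal A}(\sigma_k)}.$$
For arbitrary $z$ we have $\prod_{k=1}^Mf(\sigma_k)=\prod_{k=1}^M\theta(\sigma_k)\prod_{j=1}^l\mathcal A(z_j)$. The functions $\mathcal U_d$, $\mathcal D$ and $1/\theta(\sigma_k)$ are holomorphic in $z$ in the slit plane, and $\mathcal U_d$ vanishes when two $z_j$ coincide. The residue theorem therefore gives
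$$\lim\Xi_L=\sum_\nu\sum_d\oint_\Gamma\prod_j\frac{dz_j}{2\pi i}\ \frac{\mathcal U_d\,\mathcal D}{\prod_{k=1}^Mf(\sigma_k)}.$$
Apply Lemma 7 to both ratios in $\mathcal D$. The remaining values of $f$ combine into the exponential in (15). ∎

We next evaluate the value of $\mathcal F_\nu$ that will occur in the limit.

**(Q2)** (Strong Szegő theorem for the symplectic group [16].) *If $g=\sum g_ne^{in\varphi}$ is real, even and analytic, then as $m\to\infty$*
$$\det\Big(\frac2\pi\int_0^\pi e^g\sin j\varphi\,\sin k\varphi\,d\varphi\Big)_{j,k=1}^m\sim\exp\Big(mg_0+\frac12\sum_{n\ge1}ng_n^2-\sum_{n\ge1}g_{2n}\Big).$$

**Lemma 9.** *With $\zeta=\zeta(\sigma)$ in the unit disc,*
$$\mathcal F_\nu\Big[f;\frac{\zeta-\lambda}{1+\lambda},\frac{(1+\lambda)\zeta}{1-\zeta^2}\Big]=\frac{\beta^{\nu^2}}{(1+\lambda)^\nu}\exp\Big(-\nu g_0+\frac12\sum_{n\ge1}ng_n^2+\sum_{n\ge1}g_{2n}\Big).$$

*Proof.* Shrink the contours to ellipses near $I$. Both sides are entire along complex lines in $\log f$, so we may assume that $\log f$ is real on $I$.

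The monic Chebyshev polynomials $\mathsf t_n=\beta^n(\zeta^{-n-1}-\zeta^{n+1})/(\zeta^{-1}-\zeta)$ satisfy $\mathsf t_{m+n}=\mathsf t_m\mathsf t_n-\beta^2\mathsf t_{m-1}\mathsf t_{n-1}$. Apply Lemma 7 with $\mathsf a=\mathsf t_m$, $\mathsf d=\beta^2\mathsf t_{m-1}$, $\mathsf d'=\mathsf t_{n-1}$ and $\gcd(n,m+1)=1$. The weight $\mu$ is $2\beta^{-2m}\sin^2\varphi/(m+n+1)$ at the points $\zeta=e^{i\varphi}$, $\varphi=\pi k/(m+n+1)$.

As $n\to\infty$, the ratio $D_{m-\nu}[f\mu]/D_m[\mu]$ tends to $\beta^{\nu(\nu+1)}$ times the determinant of size $m-\nu$ in (Q2). Now let $m\to\infty$. Then
$$\prod_{\mathsf t_m(p)=0}f(p)\sim\exp\Big(mg_0-2\sum_{n\ge1}g_{2n}\Big),\qquad\frac{\mathsf d}{\mathsf a}\to\beta\zeta,\qquad\frac{\mathsf a\mathsf d'}{\mathcal A}\to\frac\zeta{\beta(1-\zeta^2)}.$$
Use (Q2), the continuity of $\mathcal F_\nu$, and (14) with $\kappa=1/(\beta(1+\lambda))$. ∎

## 5. Proof of Theorem 1

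### 5.1 The state as a rotation of $\Omega$

Put $J_j=2P_j-1$ for $j=0,1$. Define $Q=J_0J_1$, $J_n=J_0Q^n$ and $K_n=[J_0,J_n]=Q^n-Q^{-n}$. The $J_n$ ($n\in\mathbb Z$) and $K_n$ ($n\ge1$) form a basis of the Onsager algebra.

**(Q3)** *The operators $H_0,H_1$ satisfy the Dolan–Grady relations [12], and these relations present the Onsager algebra [8]. Thus there is a representation $\pi$ with $\pi(J_j)=2H_j/N$ for $j=0,1$.*

A *circuit* is a word with all $|x_i|=|y_i|=1$. Conjugation by a circuit corresponds under $\pi$ to conjugation by its symbol.

Each $J_n$ is conjugate to $J_0$ or $J_1$ by a product of at most $|n|$ factors $-J_j$, and $-J_j$ is the symbol of $e^{i\pi H_j/N}$. Also $iK_n=OJ_nO^{-1}-O^{-1}J_nO$ with $O=e^{i\pi J_0/4}$. Hence $\pi(J_n)$ is a circuit conjugate of some $2H_j/N$, and $i\pi(K_n)$ is a difference of two such conjugates. In particular, both are sums of translates of an operator of norm at most $4$ supported on $O(|n|+1)$ sites.

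Let
$$\mathcal G=\sum_{n\ge1}\frac{(-\lambda)^n}{4n}K_n=\frac14\log\frac{1+\lambda Q^{-1}}{1+\lambda Q}.$$
Since $J_0$ anticommutes with $\mathcal G$,
$$e^{-\mathcal G}(J_0+\lambda J_1)e^{\mathcal G}=J_0\sqrt{(1+\lambda Q)(1+\lambda Q^{-1})}. \tag{16}$$
This holds in the $\ell^1$ completion of the Onsager algebra, to which $\pi$ extends. The image of the right side commutes with $H_0$ and with $\prod X_j$, so it has $\Omega$ as an eigenvector. Therefore $\Psi_L=e^{\pi(\mathcal G)}\Omega$ up to a phase.

We have $\det Q=1$ and $\operatorname{tr}Q=2(\sigma+1)/(\sigma-1)$. Fix $\lambda'\in(\lambda,1)$. Let $\mathbb D$ be the closed region of the Riemann sphere where both eigenvalues of $Q$ have modulus at most $1/\lambda'$. It is a Möbius image of a filled ellipse. It contains $[-\infty,0]$ in its interior and is disjoint from $I$. The series for $\mathcal G$ converges uniformly on $\mathbb D$. We take $\Gamma_1=\partial\mathbb D$. The integrals (3) do not depend on the choice of $\Gamma$.

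By (16), $e^{\mathcal G}e_1$ and $e_1^Te^{-\mathcal G}$ are eigenvectors of $P_0+\lambda P_1$ with eigenvalue $E=(1+\lambda)\zeta/(1+\zeta)$. Solving the $2\times2$ problem gives
$$e^{\mathcal G}e_1\propto(1,-\sigma\gamma)^T,\qquad e_1^Te^{-\mathcal G}\propto(1,\gamma),\qquad\gamma=\frac{(1+\lambda)\zeta}{1-\lambda\zeta}, \tag{17}$$
and
$$\sigma\gamma=\frac{\zeta-\lambda}{1+\lambda},\qquad1-\sigma\gamma^2=\frac{1-\zeta^2}{1-\lambda\zeta}.$$
The first components of the two vectors have product $1/(1-\sigma\gamma^2)$. In particular they do not vanish on $\mathbb D$.

### 5.2 Locality

We use a standard estimate of the type due to Araki [3]. Put $\|O\|_\kappa=\inf\sum_Ye^{\kappa|Y|}\|O_Y\|$, the infimum over decompositions of $O$ into operators supported on intervals $Y$. Let $\delta=\sum_{j,n}[\Phi_{j,n},\cdot\,]$, where $\Phi_{j,n}$ is supported on $[j,j+n]$ and $\|\Phi_{j,n}\|\le c_n$. Then
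$$\sum_{k\ge0}\frac{\|\delta^kO\|_\kappa}{k!}\le e^b\|O\|_{\kappa+2c},\qquad c=\sum_nc_n,\quad b=4\sum_nnc_ne^{(\kappa+2c)n}. \tag{18}$$

To see this, take an interval of $\ell$ sites. For each $n$, at most $\ell$ terms lie inside it and at most $2n$ others meet it. So the series is majorized using the positive operator $\mathcal L\phi(\ell)=2c\ell\phi(\ell)+4\sum_nnc_n\phi(\ell+n)$. The function $\phi_t(\ell)=e^{(\kappa+2ct)\ell+bt}$ satisfies $\partial_t\phi_t\ge\mathcal L\phi_t$ for $0\le t\le1$, which gives (18).

Apply this to small multiples of $\delta=-[\pi(\mathcal G),\cdot\,]$, whose $c_n$ decay exponentially. Termwise convergence, followed by composition, shows that conjugation on the ring converges strongly to an automorphism $\alpha=e^\delta$ of the quasi-local algebra of the infinite chain. The same argument applies to truncations of $\mathcal G$ and to Trotter products.

By §5.1, the factors of these Trotter products can be taken to be circuits. So there are circuits $V_n$ such that $V_n^{-1}OV_n\to\alpha(O)$ for every quasi-local $O$, and $\hat V_n\to e^{\mathcal G}$ uniformly on $\mathbb D$. Put
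$$V_n(t)=\big(e^{-itH_0/n}e^{-it\lambda H_1/n}\big)^nV_n .$$
Its symbol tends to $e^{-itN(P_0+\lambda P_1)}e^{\mathcal G}$.

We work in the Hilbert space spanned by spin configurations on $\mathbb Z$ with finitely many nonzero spins. Let $\Omega_\infty$ be the zero configuration. In this space $H_0$ has spectrum in $N\mathbb Z_{\ge0}$. Let $\mathsf P_\nu$ be the orthogonal projection onto $H_0=N\nu$. By the above, the unit vectors
$$\Theta(R,t)=\lim_{n\to\infty}V_n(t)^{-1}Z_R^{-r}V_n(t)\,\Omega_\infty$$
exist. The limit (1) also exists, and equals $\langle\Theta(0,t),\Theta(R,0)\rangle$.

### 5.3 Identification of the terms

We claim that
$$\langle\Theta(0,t_1),\ \mathsf P_\nu\,\Theta(R,t_2)\rangle=C_\nu(R,t),\qquad t=t_1-t_2. \tag{19}$$

Apply Proposition 8 to
$$W_1=V_n(t_1)^{-1},\qquad W_0=V_n(t_1)\,x^{H_0}\,V_n(t_2)^{-1},\qquad W_2=V_n(t_2).$$
Since $x^{NP_0}e_1=e_1$ and $e_1^Tx^{NP_0}=e_1^T$, the polynomials attached to both cuts do not depend on $x$, and $\mathcal A=(\sigma-1)^M$. For large $n$, the zeros of $\mathsf a$ and $\tilde{\mathsf a}'$ lie inside $\Gamma_1$, by the last sentence of §5.1. So the proposition applies.

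The right side of (15) depends on $x$ only through the factor $x^{N\nu}$ in $\chi_\nu$. On the left side, circuits map local operators to local operators. So for large $L$,
$$\Xi_L=\sum_\nu x^{N\nu}\big\langle V_n(t_1)^{-1}Z_0^{-r}V_n(t_1)\Omega_\infty,\ \mathsf P_\nu\,V_n(t_2)^{-1}Z_R^{-r}V_n(t_2)\Omega_\infty\big\rangle .$$
Compare the coefficients of $x^{N\nu}$, and let $n\to\infty$ with $\nu$ fixed.

By (17), both factors $\mathcal F_\nu$ tend to the value in Lemma 9, uniformly for $z_k\in\Gamma$. Moreover
$$x^{-N\nu}\chi_\nu=e^{-it(N\nu(1+\lambda)+r\lambda)},\qquad\mathcal J\to e^{itNE}\,\frac{1-\lambda\zeta}{1-\zeta^2}.$$
The map $\sigma(\zeta)$ reverses the orientation of the contour. So the exponent in (15) tends to
$$\sum_{n\ge1}\big(\lambda^ng_n-2g_{2n}+itN(1+\lambda)(-1)^nng_n\big).$$
The terms $g_{2n}$ cancel against those in Lemma 9, and what remains is (3). This proves (19).

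Summing (19) over $\nu$ gives $C=\sum C_\nu$. Also $\|\mathsf P_\nu\Theta(R,t)\|^2=C_\nu(0,0)$, by (19) and translation invariance. Cauchy–Schwarz then gives $|C_\nu(R,t)|\le C_\nu(0,0)$.

### 5.4 Decay in $\nu$

Split $\delta=\delta'+\delta''$, where $\delta'$ contains the $K_n$ with $n>n_0$. The $K_n$ commute, so $\alpha=e^{\delta'}e^{\delta''}$. Conjugation by $x^{H_0}$ fixes $Z_0$ and replaces $K_n$ by
$$\tfrac12(x^N+x^{-N})K_n+\tfrac12(x^N-x^{-N})(J_n-J_{-n}).$$
Call the resulting derivations $\delta_x'$ and $\delta_x''$. For $|x|=1$,
$$x^{H_0}\Theta(0,0)=e^{\delta_x'}e^{\delta_x''}(Z_0^{-r})\,\Omega_\infty .$$

Fix $x_0>1$ and let $1/x_0\le|x|\le x_0$. For $n_0$ large, the constant $c$ of $\delta'_x$ is so small that $b<\infty$ in (18) with $\kappa=0$. For $\delta_x''$, which has finite range, $b<\infty$ for every $\kappa$. So the right side extends holomorphically to this annulus. Its Laurent coefficients are the vectors $\mathsf P_\nu\Theta(0,0)$, attached to the powers $x^{N\nu}$. Since $x_0$ is arbitrary, they decay faster than any exponential. This completes the proof of Theorem 1. ∎

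## 6. Proof of Theorem 2

For $s\in[q,1)$,
$$\Big|\frac{1-\omega^ds}{1-s}\Big|^2=1+\frac{4s\sin^2(\pi d/N)}{(1-s)^2}.$$
So on $I$, each factor $|1-s_k|/|1-s_k'|$ is at most $\varrho$. Equality holds only for $s_k=q$ and $d_k\in\{1,N-1\}$.

**The remainder.** Take $\Gamma$ close to $I$. On this fixed contour $|g_n|\le Kle^{-n/K}$, and the entries of the determinants $\mathcal N$ are at most $K^l$. Hence the terms of length $l$ in (3) sum in modulus to at most $e^{K'l^2}(\varrho+\epsilon)^{lR}$, where $\epsilon>0$ is as small as we wish.

Choose $\epsilon$, and then $\epsilon'$, so that $\big(e^{K'N\epsilon'}(\varrho+\epsilon)\big)^3<\varrho^2$. Since $l\le N\nu$, the terms with $l\ge3$ and $\nu\le\epsilon'R$ are exponentially smaller than $\varrho^{2R}$. So is $\sum_{\nu>\epsilon'R}C_\nu$, by Theorem 1. So are the terms $d=(j,N-j)$ with $2\le j\le N-2$. There is no term with $l=1$.

**The leading term.** The two remaining terms, $d=(1,N-1)$ and $d=(N-1,1)$, are equal. For the first,
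$$G_n=s_2^n\,\frac{1-\omega^{-n-1}}{1-\omega^{-1}},\qquad\check G_n=s_1^n\,\frac{1-\omega^{n+1}}{1-\omega}\qquad(-1\le n\le N-1),$$
so that
$$\mathcal N_{N-r,0}\,\mathcal N_{0,r}=\omega^{-r}\frac{\sin^2(\pi r/N)}{\sin^2(\pi/N)}\,s_1^{2N-3-r}s_2^{N-3+r}.$$

Put $z_k=\sigma(\xi_k)$ with $|\xi_k|<1$, and let $a=r/N$. Let $\phi_n$ be the Fourier coefficients of $\log(G/\check G)$. At $\xi_1=\xi_2=1$ these are the $\phi_n$ of the theorem. For $n\ge1$,
$$g_n=\phi_n-\frac{a\lambda^n+\xi_1^n+\xi_2^n}n,\qquad e^{g_0}=\frac{\beta^2e^{\phi_0}}{(1+\lambda)^{2a}\xi_1\xi_2}.$$
Substituting in (3), the two terms sum to
$$\mathcal M^2\oint\!\!\oint\frac{d\xi_1d\xi_2}{(2\pi i)^2}\ \frac{\xi_1-\xi_2}{1-\xi_1\xi_2}\ \mathcal B(\xi_1,\xi_2)\Big(\frac{1-s_1}{1-\omega s_1}\Big)^R\Big(\frac{1-s_2}{1-\omega^{-1}s_2}\Big)^R. \tag{20}$$
Here, with $\Sigma=\sum_{n\ge1}(n\phi_n^2+(1-2a)\lambda^n\phi_n)$,
$$\mathcal B=-\mathcal N_{N-r,0}\mathcal N_{0,r}\,\frac{(s_1-s_2)(s_1'-s_2')\,e^\Sigma}{(\xi_1-\xi_2)(1-\xi_1\xi_2)}\prod_{k=1,2}\Big(\frac{1-\lambda\xi_k}{1+\lambda}\Big)^{1-2a}s_k^{r+2-2N}\,e^{\sum_{n\ge1}\phi_n(\xi_k^{-n}-\xi_k^n)} .$$
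This function is holomorphic near the unit torus, because $z_1-z_2=-\beta(\xi_1-\xi_2)(1-\xi_1\xi_2)/(\xi_1\xi_2)$. With $\kappa=\lambda/(N(1-\lambda)^2)$,
$$\mathcal B(1,1)=-2i\kappa\,\omega^{-r}\sin\frac{2\pi}N\ \frac{\sin^2(\pi r/N)}{\sin^2(\pi/N)}\,e^\Sigma .$$

For $\xi=e^{i\varphi}$ near $1$,
$$\frac{1-s}{1-\omega s}=\frac{1-q}{1-\omega q}\,e^{-c\varphi^2+O(\varphi^4)},\qquad c=\frac{\kappa q(1-\omega)}{(1-q)(1-\omega q)},\qquad\operatorname{Re}c>0.$$
In (20) put $\xi_k=e^{i\eta_k/\sqrt R}$ with $\operatorname{Im}\eta_k=1$. On the unit circle, the modulus of each ratio has a unique nondegenerate maximum at $\xi=1$, and this is a critical point of the ratio. So each $R$-th power is bounded by $K\varrho^Re^{-|\eta_k|^2/K}$. Also $|\xi_1-\xi_2|/|1-\xi_1\xi_2|\le K|\eta_1-\eta_2|$.

By dominated convergence, (20) is asymptotic to $\mathcal M^2\mathcal B(1,1)\varrho^{2R}/(4\pi^2R)$ times
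$$\iint\frac{\eta_2-\eta_1}{\eta_1+\eta_2}\,e^{-c\eta_1^2-\bar c\eta_2^2}\,d\eta_1d\eta_2=\frac\pi{|c|}\,\frac{c-\bar c}{c+\bar c}=-\frac{i\pi}{|c|}\,\frac{1-q}{1+q}\cot\frac\pi N .$$
The integral is evaluated by integrating first over $\eta_1-\eta_2$. Inserting $|c|=2\kappa q\sin(\pi/N)/((1-q)|1-\omega q|)$ gives the amplitude $A$. ∎

## 7. Comparison with perturbation theory

This section is an independent check and is not used in the proofs. For $N=3$ and $r=1$, the leading term of (20) as $\lambda\to0$ is
$$\frac{2-R\omega^2}{9\cdot27^R}\Big[\binom{2R}R^2-\binom{2R}{R-1}^2\Big]\lambda^{2R+2}.$$
For $R=0,1,2,3$ the coefficients are
$$\frac29,\qquad\frac{5+i\sqrt3}{162},\qquad\frac{60+20i\sqrt3}{6561},\qquad\frac{1225+525i\sqrt3}{354294}.$$
Up to complex conjugation, which corresponds to $R\to-R$, these are the leading coefficients of the connected correlation in the series of Han and Honecker [14, (5.5)]. The value for $R=1$, including the sign of its imaginary part, also agrees with [9, (52)].
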